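\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\newcommand{\Sig}{\Sigma^+}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hold}{Hold}

\title{Periodic maximizing measures from a first exit inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\s$ be a mixing one-sided subshift of finite type. Contreras, Lopes
and Thieullen proved that, in the $C^\alpha$-closure of the functions
with H\"older exponent larger than $\alpha$, an open and dense set of
functions have a unique maximizing measure, which is periodic and does
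not change under small perturbations. We give a short proof which uses
no sub-action, no shadowing lemma and no ergodic theorem. It rests on
one pointwise inequality, obtained from the first time that an orbit
leaves a neighbourhood of a periodic orbit.

The same inequality also gives a short proof, for these subshifts, of
Contreras' extension of the theorem to all $\alpha$-H\"older functions.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $\Sig$ be the space of one-sided sequences in a finite alphabet
allowed by a transition matrix, and suppose that the shift
$\s:\Sig\to\Sig$ is topologically mixing. An invariant probability is
{\it maximizing\/} for a continuous function $A$ if it attains
$$
m(A)=\max\Big\{\int A\,d\nu\;\Big\vert\;\nu
\text{ a $\s$-invariant Borel probability}\Big\}.
$$
The purpose of this note is to give a simple proof of the main result of
Contreras, Lopes and Thieullen~\cite{CLT} on these measures, theorem~B
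below. The theorems carry the same letters as their counterparts
in~\cite{CLT}.

Fix $0<\lambda<1$ and put $d(x,y)=\lambda^n$, where $n\ge0$ is the first
index with $x_n\ne y_n$. Let $[x]_k$ be the set of points of $\Sig$ having
the same first $k$ symbols as $x$, so that $[x]_0=\Sig$, and let
$\var_kA=\sup\{\,|A(x)-A(y)|\;\vert\;y\in[x]_k\,\}$. The H\"older constant
and the H\"older norm are then
$$
\Hold_\alpha(A)=\sup_{k\ge0}\lambda^{-\alpha k}\var_kA,\qquad
\norm{A}_\alpha=\Hold_\alpha(A)+\norm{A}_0,
$$
where $\norm{A}_0=\sup|A|$. Write $C^\alpha$ for the space of real functions
with $\norm{A}_\alpha<\infty$, write $C^\alpha_0$ for those with
topological pressure $P(A)=0$, and let $C^{\alpha+}_0$ be the closure of
$\bigcup_{\gamma>\alpha}C^\gamma_0$ in $C^\alpha$. Throughout,
$$
0<\alpha\le1,\qquad\theta=\lambda^\alpha,\qquad
S_kA=\textstyle\sum_{j=0}^{k-1}A\circ\s^j.
$$
About the pressure we only need that $P(A+c)=P(A)+c$ for constants $c$,
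and that $|P(A)-P(B)|\le\norm{A-B}_0$ (see~\cite[theorem 9.7]{W}).

The invariant probability on a periodic orbit $\cO$ is denoted by
$\nu_\cO$ and is called {\it periodic}. We say that $A\in C^\alpha$ is
{\it locked\/} if there is a periodic orbit $\cO$ such that $\nu_\cO$ is
the only maximizing measure of every function in some neighbourhood of
$A$ in $C^\alpha$.

\begin{ThmA}
The locked functions of $C^\alpha_0$ form an open and dense subset of
$C^\alpha_0$.
\end{ThmA}

Theorem~A of~\cite{CLT} asserts less, namely that generically the
maximizing measure is unique and has uniquely ergodic support. The form
above is due to Contreras~\cite{C}. Periodicity is obtained in~\cite{CLT}
on the smaller space:

\begin{ThmB}
The locked functions of $C^{\alpha+}_0$ form an open and dense subset of
$C^{\alpha+}_0$.
\end{ThmB}

In~\cite{CLT} the maximizing measure is only required to be constant on a
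neighbourhood in $C^{\alpha+}_0$. That condition is open and holds for
locked functions, so their statement follows from this one. The next
result is also immediate from theorem~B, because if $A$ is locked then
$\mu_n=\mu$ for all large $n$.

\begin{ThmC}
For a dense set of $A\in C^{\alpha+}_0$ the maximizing measure $\mu$ is
unique and the following holds. If $A_n\to A$ in $C^\alpha_0$ and $\mu_n$
is maximizing for $A_n$, then $\mu_n\to\mu$ weakly* and the supports
converge in the Hausdorff metric.
\end{ThmC}

The proof of theorem~B in~\cite{CLT} goes through shadowing estimates, the
action potential, a continuity theorem for supports and an explicit
H\"older perturbation. A shorter plan is to approximate by locally
constant functions, for which the problem is one about cycles in a finite
graph (cf.~\cite{Z}, \cite{BZ2}). Bousch~\cite[\S8]{Bou1} used this plan,
together with his theorem on sub-actions, for Walters functions on a full
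shift (see also~\cite[\S7]{J}). We follow his plan, and
lemma~\ref{L:finite} below is standard.

The work that remains is to make a periodic maximizing measure stable under
perturbations which are not locally constant. This is the step that we
simplify. Stability theorems of this kind go back to Yuan and
Hunt~\cite{YH}; see also~\cite{Bou2}. The arguments of~\cite{YH}
and~\cite{QS} cut a competing orbit into segments near $\cO$ and segments
away from $\cO$, and add up the gains and losses. Bochi and
Zhang~\cite{BZ1} bound the Wasserstein distance from an invariant measure
to $\nu_\cO$, by matching a typical orbit recursively with points of $\cO$.
Moreover, the perturbation used in~\cite{YH}, \cite{QS} and~\cite{BZ1}
corresponds here to $-\e\,d(\cdot,\cO)^\alpha$, which is in general not a
$C^\alpha$-limit of more regular functions.

In place of these arguments we prove, for an explicit finite union of
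cylinders $E$ disjoint from $\cO$, that
\begin{equation}\label{E:main}
\int g\,d\nu-\int g\,d\nu_\cO\;\le\;\nu(E)\,\sum_{k\ge0}\var_kg
\end{equation}
for all $g\in C^\alpha$ and all invariant probabilities $\nu$. Averaging
$g$ over one period makes it constant on $\cO$. The deviation from that
constant at a point $x$ is bounded in terms of the {\it first\/} visit of
$x$ to $E$, and it only remains to integrate. No orbit is decomposed, and no
constant depends on the period. The resulting perturbation $-\e\one_E$ is
locally constant, so it belongs to every H\"older space.

The known proofs of theorem~A are considerably harder. Contreras~\cite{C}
uses the theorem of Morris~\cite{M} on generic zero entropy. Huang, Lian,
Ma, Xu and Zhang~\cite{HLMXZ} (see also Bochi~\cite{Boc}) start from the
closing lemma of Bressaud and Quas~\cite{BQ}. They halve the orbit
repeatedly, keeping track of the errors, until the {\it sum\/} of its
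distances to the maximizing set is small compared with the spacing of its
points. With the first exit inequality it is enough that {\it each\/}
distance be small, and then a shortest cycle in a graph will do. We do not
discuss the stronger property of prevalence, recently proved by Hao, Koval
and Li~\cite{HKL}, nor the applications to circle maps in~\cite{CLT}.

Section~\S\,\ref{LOCK} contains the first exit inequality and the stability
result. Section~\S\,\ref{PERIODIC} completes the proof of theorem~B.
Section~\S\,\ref{HOLDER} proves theorem~A and is not used for theorems~B
and~C.

\section{The first exit inequality.}\label{LOCK}

Let $n\ge1$. A periodic orbit $\cO$ is {\it $n$-simple\/} if the cylinders
$[q]_n$, $q\in\cO$, are pairwise disjoint. For example, an orbit with $N$
points is $N$-simple. The {\it exit set\/} of an $n$-simple orbit is
$$
E_n(\cO)=\Sig\setminus\bigcup_{q\in\cO}[q]_{n+1}.
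$$

\begin{Lemma}\label{L:exit}
Let $\cO$ be $n$-simple, $E=E_n(\cO)$, and let $\nu$ be an invariant
probability. If $h\in C^\alpha$ vanishes on $\cO$, then
$$
\int h\,d\nu\le\nu(E)\,\Big[\norm{h}_0+\sum_{k\ge1}\var_{n+k}h\Big].
$$
Moreover, $\nu(E)>0$ unless $\nu=\nu_\cO$.
\end{Lemma}

\begin{proof}
Suppose that $k\ge1$ and that $x,\s x,\dots,\s^{k-1}x$ lie outside $E$, say
$\s^jx\in[q^j]_{n+1}$ with $q^j\in\cO$. For $j<k-1$, both $\s q^j$ and
$q^{j+1}$ begin with $x_{j+1}\dots x_{j+n}$, so they are equal. Hence
$x\in[q^0]_{n+k}$ and $h(x)\le\var_{n+k}h$. (That $x$ follows $\cO$ in order
is an observation of~\cite{YH}; cf.~\cite{QS}.) In particular, a point which
never visits $E$ belongs to $\cO$. Therefore
$$
h(x)\le\norm{h}_0\,\one_E(x)+\sum_{k\ge1}(\var_{n+k}h)\,\one_E(\s^kx)
\qquad\text{for all }x\in\Sig.
$$
Indeed, the term given by the first visit to $E$ is already at least $h(x)$,
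and if there is no visit then $h(x)=0$. Now integrate and use the invariance
of $\nu$.

If $\nu(E)=0$, then almost every point never visits $E$. Thus $\nu(\cO)=1$
and $\nu=\nu_\cO$.
\end{proof}

\begin{Proposition}\label{P:lock}
Suppose that $\nu_\cO$ is maximizing for $F\in C^\alpha$. Let $N=\#\cO$ and
$E=E_N(\cO)$. Then $F-\e\one_E$ is locked for every $\e>0$.
\end{Proposition}

\begin{proof}
Given $g\in C^\alpha$, the function
$$
h=\tfrac1N\,S_Ng-\int g\,d\nu_\cO
$$
vanishes on $\cO$. It is a difference of two averages of $g$, so
$\norm{h}_0\le\var_0g$. Also $\var_{N+k}h\le\var_kg$, because this bound holds
for each $g\circ\s^j$ with $j<N$. Since
$\int h\,d\nu=\int g\,d\nu-\int g\,d\nu_\cO$ for invariant $\nu$,
lemma~\ref{L:exit} gives~\eqref{E:main}.

Let $G=F-\e\one_E+g$ with $\Hold_\alpha(g)<(1-\theta)\,\e$. If
$\nu\ne\nu_\cO$ is an invariant probability, then
$$
\int G\,d\nu-\int G\,d\nu_\cO
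\le\nu(E)\,\Big[-\e+\frac{\Hold_\alpha(g)}{1-\theta}\Big]<0.
$$
So $\nu_\cO$ is the only maximizing measure for $G$.
\end{proof}

\section{Locally constant potentials.}\label{PERIODIC}

A function on $\Sig$ is {\it locally constant\/} if it depends on finitely
many coordinates. Such a function belongs to $C^\gamma$ for all $\gamma>0$.

\begin{proof}[Proof of theorem B]
Being locked is an open condition by definition. Let $A\in C^{\alpha+}_0$ and
$\rho>0$. By the definition of $C^{\alpha+}_0$ and lemma~\ref{L:finite}
below, there is a locally constant $F$ with $\norm{F-A}_\alpha<\rho$, and $F$
has a periodic maximizing measure. By proposition~\ref{P:lock}, the locally
constant function $G=F-\e\one_E$ is locked. Take $\e$ so small that
$\norm{G-A}_\alpha<\rho$. Since $P(A)=0$, we have $|P(G)|<\rho$. Adding a
constant does not change the maximizing measures. Hence $G-P(G)$ is a locked
function in $C^{\alpha+}_0$, at distance less than $2\rho$ from $A$.
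\end{proof}

\begin{Lemma}\label{L:finite}\quad
\begin{itemize}
\item[{\rm[1]}] If $\gamma>\alpha$, every $A\in C^\gamma$ is a
$C^\alpha$-limit of locally constant functions.
\item[{\rm[2]}] Every locally constant function has a periodic maximizing
measure.
\end{itemize}
\end{Lemma}

\begin{proof}
[1]\quad On each cylinder $[x]_n$ let $F$ be constant, equal to one of the
values of $A$ on that cylinder. With $H=\Hold_\gamma(A)$ we have
$\norm{A-F}_0\le H\lambda^{\gamma n}$. Thus
$\var_k(A-F)\le2H\lambda^{\gamma n}$ for $k<n$, while
$\var_k(A-F)=\var_kA\le H\lambda^{\gamma k}$ for $k\ge n$. Hence
$\norm{A-F}_\alpha\le3H\lambda^{(\gamma-\alpha)n}$, which tends to $0$.

\medskip

[2]\quad Let $F$ depend on the first $n+1$ symbols, $n\ge1$. Let $\Gamma_n$
be the directed graph whose vertices are the words of length $n$ in $\Sig$,
with an edge from $x_0\dots x_{n-1}$ to $x_1\dots x_n$ for each word
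$x_0\dots x_n$ in $\Sig$. Points of $\Sig$ are infinite walks in $\Gamma_n$,
and $F$ is a weight on the edges. There are finitely many {\it cycles}, that
is, closed walks with no repeated vertex. Choose one with the largest mean
weight $c$. It defines a periodic orbit $\cO$ with $\int F\,d\nu_\cO=c$.

Let $M$ be the number of vertices. By erasing cycles one at a time, any
finite walk is reduced to a walk with fewer than $M$ edges. The sum of $F-c$
over each erased cycle is at most $0$. Hence $S_k(F-c)\le M\norm{F-c}_0$ for
all $k$. Integrating, dividing by $k$ and letting $k\to\infty$, we get
$\int F\,d\nu\le c$ for every invariant probability $\nu$.
\end{proof}

This completes the proofs of theorems~B and~C.

\section{General H\"older potentials.}\label{HOLDER}

The locally constant functions are in general not dense in $C^\alpha$. The
following proposition takes the place of lemma~\ref{L:finite}.

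\begin{Proposition}\label{P:density}
The functions which have a periodic maximizing measure are dense in
$C^\alpha$.
\end{Proposition}

\begin{proof}[Proof of theorem A]
Only density needs a proof. Given $A\in C^\alpha_0$ and $\rho>0$,
propositions~\ref{P:density} and~\ref{P:lock} give a locked $G$ with
$\norm{G-A}_\alpha<\rho$. Then $G-P(G)$ is a locked function in $C^\alpha_0$,
at distance less than $2\rho$ from $A$.
\end{proof}

For proposition~\ref{P:density} we need two lemmas. The first is the
classical lemma of Ma\~n\'e, Conze and Guivarc'h (see~\cite{S}, \cite{CLT}
and~\cite[\S6]{J}). We include its usual proof.

\begin{Lemma}\label{L:subaction}
For $A\in C^\alpha$ there is $V\in C^\alpha$ with
$A-m(A)+V-V\circ\s\le0$.
\end{Lemma}

\begin{proof}
We may assume that $m(A)=0$. By mixing there is $r$ such that every cylinder
$[y]_k$, $k\ge1$, contains a point $p$ with $\s^{k+r}p=p$. Since
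$S_{k+r}A(p)\le0$, we have $S_kA(y)\le r\norm{A}_0+\sum_{i\ge1}\var_iA$. So
$$
V(x)=\sup\{\,S_kA(y)\;\vert\;k\ge0,\ \s^ky=x\,\}\ge0
$$
is bounded, and clearly $V(\s x)\ge V(x)+A(x)$. If $x'\in[x]_j$ with $j\ge1$,
the words which can be placed before $x$ and before $x'$ are the same. Hence
$\var_jV\le\sum_{i>j}\var_iA\le\Hold_\alpha(A)\,\theta^j/(1-\theta)$.
\end{proof}

The second lemma finds a periodic orbit whose points are much closer to a
given invariant set than to each other. The splitting in step one is a
combinatorial form of the halving in~\cite{HLMXZ}. The counting in step two
is that of Bressaud and Quas~\cite{BQ}.

\begin{Lemma}\label{L:orbit}
Let $K\subseteq\Sig$ be non-empty with $\s K\subseteq K$, and let $L\ge1$ be
an integer. There are $n\ge1$ and an $n$-simple periodic orbit $\cO$ such
that $[q]_{n+L}$ meets $K$ for every $q\in\cO$.
\end{Lemma}

\begin{proof}
Let $\Gamma_n(K)$ be the subgraph of $\Gamma_n$ whose vertices and edges are
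the words which begin some point of $K$. It contains an infinite walk, and
hence a closed one. Let $W_n$ be its number of vertices and $\ell_n\ge1$ the
least length of a closed walk in it. Suppose that the lemma is false.

\medskip
\noindent{\bf Step one:} $\ell_n$ grows exponentially.

A shortest closed walk in $\Gamma_{n+L}(K)$ is a cycle. It defines a periodic
orbit $\cO$ with $\ell_{n+L}$ points, and $[q]_{n+L}$ meets $K$ for all
$q\in\cO$. One turn around $\cO$ is then also a closed walk in $\Gamma_n(K)$.
Since $\cO$ is not $n$-simple, this walk repeats a vertex, and so it splits
into two closed walks. Therefore
\begin{equation}\label{E:double}
\ell_{n+L}\ge2\,\ell_n\qquad\text{for all }n\ge1.
\end{equation}

\medskip
\noindent{\bf Step two:} counting words.

Let $k=\lfloor\ell_n/(2n)\rfloor$, which is positive for large $n$
by~\eqref{E:double}. Cut each vertex of $\Gamma_{kn}(K)$, a word of length
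$kn$, into $k$ blocks of length $n$. If a block $a$ comes before a block $b$
in such a word, there is a walk from $a$ to $b$ in $\Gamma_n(K)$ of positive
length less than $\ell_n/2$. By the definition of $\ell_n$, the blocks of one
word are distinct, and two blocks cannot appear in opposite orders in two
words. So a word is determined by its set of blocks, and
$$
W_{kn}\le\binom{W_n}{k}\le\Big(\frac{e\,W_n}{k}\Big)^k.
$$
Taking logarithms,
$$
\frac{\log k-1}{n}\le\frac{\log W_n}{n}-\frac{\log W_{kn}}{kn}.
$$
Since $1\le W_{i+j}\le W_iW_j$, the sequence $\frac1n\log W_n$ converges, and
the right hand side tends to $0$ as $n\to\infty$. By~\eqref{E:double}, the
lower limit of the left hand side is at least $(\log2)/L$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of proposition~\ref{P:density}]
Let $A\in C^\alpha$, let $B=A-m(A)+V-V\circ\s\le0$ be given by
lemma~\ref{L:subaction}, and put $H=\Hold_\alpha(B)$. For any continuous
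$\Phi$, the functions $A+\Phi$ and $B+\Phi$ have the same maximizing measures.
Let $K$ be the support of a maximizing measure for $A$. The integral of $B$
for that measure is $0$, so $B=0$ on $K$.

Given $L\ge1$, take $n$ and $\cO$ from lemma~\ref{L:orbit}, and write
$$
E=E_n(\cO),\qquad\delta=H\theta^{n+L},\qquad
c=\delta\,\Big(L+\frac1{1-\theta}\Big).
$$
Then $-\delta\le B(q)\le0$ for $q\in\cO$. As in~\cite{CLT}, we first level the
function along the orbit. Let
$$
\Psi=-\sum_{q\in\cO}B(q)\,\one_{[q]_n},\qquad h=\max\{B+\Psi,\,0\}.
$$
The cylinders $[q]_n$ are disjoint. Hence $0\le h\le\Psi\le\delta$, and
$B+\Psi=h=0$ on $\cO$. Since $\Psi$ depends only on the first $n$ symbols,
$\var_{n+k}h\le\min\{\delta,H\theta^{n+k}\}$ for $k\ge1$. By
lemma~\ref{L:exit}, for every invariant probability $\nu$,
$$
\int(B+\Psi)\,d\nu\le\int h\,d\nu
\le\nu(E)\,\Big[\delta+(L-1)\,\delta+\sum_{k\ge L}H\theta^{n+k}\Big]
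=c\,\nu(E).
$$
Thus, for $\Phi=\Psi-c\,\one_E$,
$$
\int(B+\Phi)\,d\nu\le0=\int(B+\Phi)\,d\nu_\cO,
$$
and $\nu_\cO$ is maximizing for $A+\Phi$.

Finally, $|\Phi|\le c$ and $\Phi$ depends only on the first $n+1$ symbols, so
$$
\norm{\Phi}_\alpha\le3\,c\,\theta^{-n}
=3H\,\Big(L+\frac1{1-\theta}\Big)\,\theta^L.
$$
This bound does not depend on $n$, and it tends to $0$ as $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boc} J. Bochi. {\it Genericity of periodic maximization: proof of
Contreras' theorem following Huang, Lian, Ma, Xu, and Zhang}. Unpublished
note, (2019).

\bibitem{BZ1} J. Bochi \& Y. Zhang. {\it Note on robustness of periodic
measures in ergodic optimization}. Unpublished note, (2015).

\bibitem{BZ2} J. Bochi \& Y. Zhang. {\it Ergodic optimization of prevalent
super-continuous functions}. Int. Math. Res. Not. (2016), 5988--6017.
arXiv:1501.00961.

\bibitem{Bou1} T. Bousch. {\it La condition de Walters}. Ann. Sci. \'Ecole
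Norm. Sup. (4) {\bf 34}, (2001), 287--311.

\bibitem{Bou2} T. Bousch. {\it Nouvelle preuve d'un th\'eor\`eme de Yuan et
Hunt}. Bull. Soc. Math. France {\bf 136}, (2008), 227--242.

\bibitem{BQ} X. Bressaud \& A. Quas. {\it Rate of approximation of minimizing
measures}. Nonlinearity {\bf 20}, (2007), 845--853.

\bibitem{C} G. Contreras. {\it Ground states are generically a periodic
orbit}. Invent. Math. {\bf 205}, (2016), 383--412.

\bibitem{CLT} G. Contreras, A. Lopes \& P. Thieullen. {\it Maximizing measures
for expanding transformations}. Preprint, (1998). arXiv:1307.0533.

\bibitem{HKL} Z. Hao, I. Koval \& Z. Li. {\it Prevalence of the periodicity of
maximizing measures}. arXiv:2611.34744, (2026).

\bibitem{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu \& Y. Zhang. {\it Ergodic
optimization theory for a class of typical maps}. arXiv:1904.01915, (2019).

\bibitem{J} O. Jenkinson. {\it Ergodic optimization in dynamical systems}.
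Ergodic Theory Dynam. Systems {\bf 39}, (2019), 2593--2618.

\bibitem{M} I. D. Morris. {\it Maximizing measures of generic H\"older
functions have zero entropy}. Nonlinearity {\bf 21}, (2008), 993--1000.

\bibitem{QS} A. Quas \& J. Siefken. {\it Ergodic optimization of
super-continuous functions in the shift}. arXiv:1101.2706, (2011).

\bibitem{S} S. V. Savchenko. {\it Cohomological inequalities for finite
topological Markov chains}. Funct. Anal. Appl. {\bf 33}, (1999), 236--238.

\bibitem{W} P. Walters. An Introduction to Ergodic Theory. Springer Verlag,
(1982).

\bibitem{YH} G. Yuan \& B. R. Hunt. {\it Optimal orbits of hyperbolic
systems}. Nonlinearity {\bf 12}, (1999), 1207--1224.

\bibitem{Z} K. Ziemian. {\it Rotation sets for subshifts of finite type}.
Fund. Math. {\bf 146}, (1995), 189--201.

\end{thebibliography}

\end{document}
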